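# Autoequivalences of Bernstein blocks and of the extended affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an autoequivalence of the module category of the extended affine Hecke algebra of type $A$ which fixes every simple module is isomorphic to the identity. This answers a question of Dat. For a Bernstein block of any reductive $p$-adic group, we show that such autoequivalences come from the divisor class group of the centre, and we exhibit a non-trivial one for $\mathrm{SL}_4(\mathbb Q_2)$. For $\mathrm{GL}_n$, the rigidity persists over $\overline{\mathbb Z}_\ell$ after a Whittaker normalization, while a derived version fails for $n\ge3$.

## Introduction

Bernstein [Ber84] decomposed the category of smooth complex representations of a reductive $p$-adic group into blocks. For general linear groups, Bushnell and Kutzko [BK99] identified each block with the module category of a tensor product of extended affine Hecke algebras $\hat H(n,q)$ of type $A$. Many blocks of different groups are therefore equivalent.

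Dat [Dat17] interpreted these equivalences as instances of Langlands functoriality and proposed an analogue over $\overline{\mathbb Z}_\ell$. Functoriality only prescribes a bijection between irreducible representations, so he asked whether the equivalence is unique: *if an autoequivalence of $\hat H(n,q)$-Mod fixes all simple modules up to isomorphism, is it isomorphic to the identity?*

We know of no answer in the literature, and we study the question for all reductive groups. For a $\mathbb C$-linear abelian category $\mathcal C$, let $\Gamma(\mathcal C)$ be the group of isomorphism classes of $\mathbb C$-linear autoequivalences $\Phi$ with $\Phi S\cong S$ for all simple $S$. We prove the following.

- Dat's question has a positive answer for all $n$ and all $q\in\mathbb C^\times$ (Theorem 3.1).
- For every Bernstein block $\mathcal C$, with centre $Z$, there are canonical inclusions of finite abelian groups
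$$\operatorname{Pic}(Z)\subseteq\Gamma(\mathcal C)\subseteq\operatorname{Cl}(Z).$$
The first is an equality for generic blocks of quasi-split groups (Theorem 3.2).
- The group $\Gamma(\mathcal C)$ is trivial for all blocks of the inner forms of $\mathrm{GL}_n$, of $\mathrm{Sp}_{2n}$ and of split $\mathrm{SO}_{2n+1}$, and for the block of the trivial representation of any group (Corollary 3.3). It is non-trivial for a block of $\mathrm{SL}_4(\mathbb Q_2)$ (Theorem 3.4).
- An autoequivalence of a $\overline{\mathbb Z}_\ell$-block of $\mathrm{GL}_n$ is trivial if it fixes the irreducible $\overline{\mathbb Q}_\ell$-representations and the Whittaker functor (Theorem 4.3).
- For $n\geq3$, the derived category of the Iwahori block of $\mathrm{GL}_n$ has an autoequivalence of infinite order which is linear over the centre, preserves the Whittaker functor, and fixes the class of every irreducible representation in the Grothendieck group (Theorem 5.2).

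**Remark 0.1.** We do not know whether $\Gamma(\mathcal C)=\operatorname{Pic}(Z)$ for every block, and we do not determine the full group of derived autoequivalences.

Several of our tools are classical. The local study of invertible bimodules over orders is due to Fröhlich [Frö73]. Picard groups of rings of multiplicative invariants, such as the ring in Theorem 3.4, are treated by Lorenz [Lor05]. The functor in Section 5 is a twist of the kind introduced by Seidel and Thomas [ST01] and extended to exceptional cycles by Broomhead, Pauksztello and Ploog [BPP17]. We realize it by an ideal, as Iyama and Reiten [IR08] did for Calabi–Yau algebras.

The sections have the following contents.

- Section 1 isolates four properties shared by Bernstein blocks and by $\hat H(n,q)$.
- Section 2 studies $\Gamma$ for any algebra with these properties.
- Section 3 gives the consequences for complex representations.
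- Sections 4 and 5 treat integral coefficients and derived categories.

## 1. The $p$-adic setting

### 1.1. Good orders

**Definition 1.1.** A *good order* is a $\mathbb C$-algebra $\Lambda$ with a subalgebra $B$, isomorphic to a Laurent polynomial ring in finitely many variables, satisfying the conditions below. For a character $\chi$ of $B$, put $E_\chi=\Lambda\otimes_B\mathbb C_\chi$.

- **(A1)** The centre $Z$ of $\Lambda$ is a normal subring of $B$, and $B$ is finite over $Z$.
- **(A2)** $\Lambda$ is a finitely generated projective right $B$-module.
- **(A3)** Some $E_\chi$ is simple.
- **(A4)** Every prime divisor of $\operatorname{Spec}Z$ contains the image of a character $\chi$ for which $E_\chi$ is multiplicity free, that is, has pairwise non-isomorphic composition factors.

### 1.2. The extended affine Hecke algebra

Let $\hat H(n,q)$ be the extended affine Hecke algebra of $\mathrm{GL}_n$, with $q\in\mathbb C^\times$. By Bernstein's presentation, it is free of rank $n!$ over $B=\mathbb C[X_1^{\pm1},\dots,X_n^{\pm1}]$, and its centre is $B^{S_n}$.

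**Lemma 1.2.** *The algebra $\hat H(n,q)$ is a good order.*

*Proof.* Only (A3) and (A4) need an argument. The generalized $B$-weights of $E_t$, for $t\in(\mathbb C^\times)^n$, are the $n!$ permutations of $t$. So $E_t$ is multiplicity free when the $t_i$ are distinct. This covers all prime divisors except the image of $\{t_1=t_2\}$.

If $q\ne1$, then $E_t$ is simple whenever $t_i\neq qt_j$ for all $i\ne j$ [Kat81]. This gives (A3) and covers the remaining divisor. If $q=1$, the algebra is $B\rtimes S_n$. By Clifford theory, $E_t$ is simple when $t$ has trivial stabilizer, and is a sum of two non-isomorphic simple modules when the stabilizer has order two. ∎

### 1.3. Bernstein blocks

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive group. Fix a parabolic subgroup $P$ with Levi factor $M$, and a unitary irreducible supercuspidal representation $\sigma$ of $M$. Write $i$ and $r$ for normalized parabolic induction and restriction along $P$.

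Let $M^1$ be the subgroup generated by the compact subgroups of $M$, and put $B=\mathbb C[M/M^1]$. The characters $\chi$ of $B$ are the unramified characters of $M$. The isomorphism classes of the $\sigma\otimes\chi$ form a variety $T$, which is a torsor under a quotient of the torus $\operatorname{Spec}B$ by a finite group. Let $W$ be the stabilizer of $T$ in $N_G(M)/M$, and let $\mathcal C$ be the block attached to $(M,\sigma)$.

We use the following standard facts [Ber84, BZ77, Ren10].

- **(B1)** $\Pi=i(\sigma\otimes B)$ is a finitely generated projective generator of $\mathcal C$.
- **(B2)** The centre of $\mathcal C$ is $Z=\mathcal O(T)^W$, and $z\in Z$ acts on $i(\tau)$ by $z(\tau)$.
- **(B3)** For $\tau\in T$, the composition factors of $r\,i(\tau)$ are the $w\tau$ with $w\in N_G(M)/M$. No composition factor of $i(\tau)$ is killed by $r$.

Put $\Lambda=\operatorname{End}_G(\Pi)^{\rm op}$. We identify $\mathcal C$ with $\Lambda$-Mod through $\operatorname{Hom}_G(\Pi,-)$. The action of $B$ on $\Pi$ embeds $B$ in $\Lambda$, and $E_\chi$ corresponds to $i(\sigma\otimes\chi)$.

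**Proposition 1.3.** *The algebra $\Lambda$ is a good order.*

*Proof.* For a compact open subgroup $G_0$, the $B$-module $\Pi^{G_0}$ is free of finite rank, because unramified characters are trivial on compact subgroups. By (B2), each $z\in Z$ therefore acts on $\Pi$ as its pullback to $B$. This gives (A1). By (B1), $\Lambda$ is a direct summand of a finite sum of $B$-modules $\Pi^{G_0}$. This gives (A2).

Let $W_\tau$ be the stabilizer of $\tau\in T$. If $W_\tau=1$, then $i(\tau)$ is multiplicity free by (B3). If $\tau$ is unitary, then $i(\tau)$ is semisimple, and Frobenius reciprocity gives $\dim\operatorname{End}_G i(\tau)\le|W_\tau|$. So for unitary $\tau$, the representation $i(\tau)$ is simple if $|W_\tau|=1$ and multiplicity free if $|W_\tau|=2$.

The group $W$ acts faithfully on the real vector space of positive unramified characters, since $M$ is the centralizer of its maximal split central torus. Hence $T^w\ne T$ for $w\ne1$. The unitary points are Zariski dense in $T$, which gives (A3).

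Every prime divisor of $\operatorname{Spec}Z$ is the image of a prime divisor $Y\subset T$. If $Y$ has a point with trivial stabilizer, we are done. Otherwise $Y$ is a component of $T^w$ for some $w\neq1$. It is then a coset of the maximal subtorus $S$ fixed pointwise by $w$. The pointwise stabilizer of $Y$ is a finite group fixing a real hyperplane, so it has order two. It equals $W_\tau$ for $\tau$ in a dense open subset of $Y$.

Write a point of $Y$ as $\tau_u\otimes\nu$, with $\tau_u$ unitary and $\nu$ positive. This decomposition is unique, so $w$ fixes $\nu$ and all its real powers. Thus $\nu\in S$ and $\tau_u\in Y$. It follows that the unitary points are dense in $Y$. One of them has a stabilizer of order two, which proves (A4). ∎

## 2. Autoequivalences of a good order

**Notation 2.1.** Let $\Lambda$ be a good order. Let $K$ and $L$ be the fraction fields of $Z$ and $B$, and put $\Lambda_K=\Lambda\otimes_ZK$. The letter $\mathfrak p$ denotes a height one prime of $Z$. Given a closed point $x$ of $\operatorname{Spec}Z$, a hat denotes completion at $x$ throughout this section.

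The ring $Z$ is a normal affine domain, so $\hat Z$ is a normal domain. We write $\hat K$ for its fraction field. By (A1) and (A2), the $Z$-modules $B$ and $\Lambda$ are reflexive, and so is every finitely generated projective $\Lambda$-module. Such a module is the intersection of its localizations at the primes $\mathfrak p$.

### 2.1. Multiplicities and idempotents

**Lemma 2.2.** *The algebra $\Lambda_K$ is central simple over $K$, of degree $[L:K]$. Left multiplication gives an isomorphism $\Lambda_K\otimes_KL\cong\operatorname{End}_L(\Lambda_K)$.*

*Proof.* By (A3) and Burnside's theorem, $\Lambda\otimes_ZB\to\operatorname{End}_B(\Lambda)$ is surjective at one point of $\operatorname{Spec}B$, hence at the generic point. The radical of $\Lambda_K$ therefore generates a nilpotent ideal of $\operatorname{End}_L(\Lambda_K)$. So it acts by zero on $\Lambda_K$, and must vanish.

As its centre is $K$, the algebra $\Lambda_K$ is central simple. Then $\Lambda_K\otimes_KL$ is simple, and the surjection is an isomorphism. Comparing dimensions gives the degree. ∎

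The ring $\hat\Lambda$ is semiperfect. Its simple modules are the simple $\Lambda$-modules supported at $x$.

**Lemma 2.3.** *Let $\chi$ lie over $x$. Let $e\in\hat\Lambda$ be a primitive idempotent, and let $S$ be the simple quotient of $\hat\Lambda e$. Then $m=[E_\chi:S]$ is positive. If $m=1$, then $e\hat\Lambda e=\hat Ze$.*

*Proof.* Let $B'$ be the completion of $B$ at $\chi$, with fraction field $L'\supseteq\hat K$. The $\hat\Lambda$-module $E=\Lambda\otimes_BB'$ is free over $B'$. Its summand $eE$ has rank $\dim eE_\chi=m$.

By Lemma 2.2, $\hat\Lambda\otimes_{\hat Z}L'\cong\operatorname{End}_{L'}(E\otimes_{B'}L')$. Since $\hat\Lambda$ is torsion free, $e$ becomes a non-zero idempotent matrix of rank $m$. Hence $m>0$, and $e\hat\Lambda e$ has rank $m^2$ over $\hat Z$. If $m=1$, it is a finite $\hat Z$-subalgebra of $\hat Ke$, and normality finishes the proof. ∎

### 2.2. Twisting by divisor classes

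For a divisorial fractional ideal $D\subseteq K$ of $Z$, define
$$X_D=\bigcap_{\mathfrak p}D_{\mathfrak p}\Lambda_{\mathfrak p}\subseteq\Lambda_K .$$

**Proposition 2.4.** *The bimodule $X_D$ is invertible. The assignment $D\mapsto X_D\otimes_\Lambda-$ embeds $\operatorname{Cl}(Z)$ in the group of isomorphism classes of autoequivalences of $\Lambda$-Mod. If $D$ is invertible, the functor is $D\otimes_Z-$, and it fixes every module of finite length up to isomorphism.*

*Proof.* As $B$ is factorial, the divisorial hull of $DB$ is $Bb$ for some $b\in L^\times$. If $D_{\mathfrak p}=aZ_{\mathfrak p}$, then $b/a$ is a unit of $B_{\mathfrak p}$. Therefore
$$\Lambda_{\mathfrak p}b=D_{\mathfrak p}\Lambda_{\mathfrak p}=b\Lambda_{\mathfrak p}.$$
By reflexivity, $\Lambda b=X_D=b\Lambda$. So $X_D$ is invertible, and the construction is multiplicative in $D$. Principal ideals give bimodules isomorphic to $\Lambda$.

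The centralizer of $\Lambda$ in $X_D$ is $X_D\cap K=D$. So $X_D\cong\Lambda$ forces $D\cong Z$.

If $D$ is invertible, then $D\Lambda\cong D\otimes_Z\Lambda$ is reflexive, and hence equals $X_D$. The last claim holds because $D$ becomes free over every Artinian quotient of $Z$. ∎

### 2.3. Autoequivalences which fix the simple modules

**Lemma 2.5.** *Let $\Phi$ be an autoequivalence of $\Lambda$-Mod fixing all simple modules. If $\Phi$ is $\mathbb C$-linear, or if $Z\ne\mathbb C$, then $\Phi$ is $Z$-linear.*

*Proof.* The functor induces a ring automorphism $\gamma$ of $Z$. Every maximal ideal $\mathfrak m_x$ is the annihilator in $Z$ of a simple module, so $\gamma(\mathfrak m_x)=\mathfrak m_x$. Applying $\gamma$ to $z-z(x)$ shows that $\gamma(z)(x)=z(x)$ whenever $\gamma$ fixes the scalar $z(x)$.

This settles the linear case. In general, it applies whenever $z(x)\in\mathbb Q$. For non-constant $z$, such points $x$ are Zariski dense, so $\gamma(z)=z$. If $Z\ne\mathbb C$, the non-constant elements generate $Z$ as a ring. ∎

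**Theorem 2.6.** *Under the embedding of Proposition 2.4,*
$$\operatorname{Pic}(Z)\subseteq\Gamma(\Lambda\text{-Mod})\subseteq\operatorname{Cl}(Z).$$
*If every $E_\chi$ has a composition factor of multiplicity one, then $\Gamma(\Lambda\text{-Mod})=\operatorname{Pic}(Z)$.*

*Proof.* The first inclusion is part of Proposition 2.4. By Morita theory and Lemma 2.5, an element of $\Gamma$ is given by an invertible bimodule $X$ on which $Z$ acts centrally. By the Skolem–Noether theorem, $X\otimes_ZK\cong\Lambda_K$ as a bimodule. So we may assume $X\subseteq\Lambda_K$.

Put $D=X\cap K$. It is divisorial because $X$ is reflexive. It is also the centralizer of $\Lambda$ in $X$. By flatness, $\hat D$ is the centralizer of $\hat\Lambda$ in $\hat X$, at any closed point $x$.

The equivalence $\hat X\otimes_{\hat\Lambda}-$ fixes simple modules, and hence their projective covers. So $\hat Xe\cong\hat\Lambda e$ for each primitive idempotent $e$. An isomorphism $\hat\Lambda e\to\hat Xe$ is right multiplication by an element of $e\hat Xe$. Consequently,
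$$e\hat\Lambda e=\hat Ze\quad\Longrightarrow\quad\hat Xe=a\hat\Lambda e\ \text{ for some }a\in\hat K^\times.\tag{2.1}$$

• *Proof that $X=X_D$.* Fix $\mathfrak p$. By (A4), choose a closed point $x$ of the corresponding divisor lying under a multiplicity free $E_\chi$. Write $1=\sum e_j$ with orthogonal primitive idempotents of $\hat\Lambda$. By Lemma 2.3 and (2.1),
$$\hat X=\hat\Lambda u,\qquad u=\sum a_je_j,\qquad a_j\in\hat K^\times.$$

The endomorphisms of the left module $\hat\Lambda u$ are the right multiplications by elements of $u^{-1}\hat\Lambda u$. Since $\hat X$ is invertible, $u^{-1}\hat\Lambda u=\hat\Lambda$. Thus $a_k/a_j$ preserves $e_j\hat\Lambda e_k$. This $\hat Z$-module is finitely generated and torsion free, and it is non-zero by Lemma 2.2. By normality, every $a_k/a_j$ lies in $\hat Z$, so every $a_k/a_j$ is a unit.

It follows that $\hat X=a_1\hat\Lambda$ and $\hat D=a_1\hat Z$. Hence $X/D\Lambda$ vanishes at $x$, and so at $\mathfrak p$. Since $\mathfrak p$ was arbitrary, $X/D\Lambda$ is supported in codimension at least two. By reflexivity, $X=X_D$.

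• *Proof of the last assertion.* Let $x$ be any closed point. The hypothesis and Lemma 2.3 give a primitive idempotent $e$ to which (2.1) applies. Then
$$\hat De=e\hat D\hat\Lambda e\subseteq e\hat Xe=a\hat Ze,$$
and the quotient is supported in codimension at least two. As $\hat D$ is reflexive, $\hat D=a\hat Z$. So $D$ is locally free. ∎

## 3. Rigidity of blocks

### 3.1. Positive results

**Theorem 3.1.** *Let $n\ge1$ and $q\in\mathbb C^\times$. Every autoequivalence of $\hat H(n,q)$-Mod which fixes all simple modules up to isomorphism is isomorphic to the identity.*

*Proof.* The centre is $\mathbb C[\epsilon_1,\dots,\epsilon_{n-1},\epsilon_n^{\pm1}]$, where the $\epsilon_j$ are the elementary symmetric polynomials. It is factorial and different from $\mathbb C$. Apply Lemmas 1.2 and 2.5 and Theorem 2.6. ∎

**Theorem 3.2.** *Let $\mathcal C$ be a Bernstein block of $G$, with centre $Z$. Then $\operatorname{Pic}(Z)\subseteq\Gamma(\mathcal C)\subseteq\operatorname{Cl}(Z)$, and these groups are finite. If $G$ is quasi-split and $\sigma$ is generic, then $\Gamma(\mathcal C)=\operatorname{Pic}(Z)$.*

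*Proof.* The inclusions follow from Proposition 1.3 and Theorem 2.6. Since $\mathcal O(T)$ is factorial, Galois descent of divisors embeds $\operatorname{Cl}(Z)$ in $H^1(W,\mathcal O(T)^\times)$. This group is finite, as $\mathcal O(T)^\times$ is an extension of a lattice by $\mathbb C^\times$.

In the generic case, the Whittaker coinvariants of every $i(\sigma\otimes\chi)$ are one-dimensional, for a suitable Whittaker datum [Rod73, CS80]. Taking these coinvariants is exact. So the generic composition factor has multiplicity one. ∎

**Corollary 3.3.** *The group $\Gamma(\mathcal C)$ is trivial in the following cases:*

1. *$G$ is an inner form of $\mathrm{GL}_n$, or $\mathrm{Sp}_{2n}$, or split $\mathrm{SO}_{2n+1}$, and $\mathcal C$ is arbitrary;*
2. *$G$ is arbitrary and $\mathcal C$ contains the trivial representation.*

*In these cases, an equivalence with source $\mathcal C$ that is $\mathbb C$-linear is determined up to isomorphism by its effect on irreducible representations.*

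*Proof.* In case (1), $M$ is a product of inner forms of general linear groups and at most one classical factor. The group $N_G(M)/M$ consists of all permutations, respectively all signed permutations, of the linear factors of equal size. So $Z$ is a tensor product of rings of invariants of $\mathbb C[x_1^{\pm1},\dots,x_k^{\pm1}]$ under $S_k$ or under $S_k\ltimes\{\pm1\}^k$, where the signs invert the variables. It is a localization of a polynomial ring, so $\operatorname{Cl}(Z)=0$.

In case (2), $P$ is minimal and $\sigma$ is trivial. By the Iwasawa decomposition, each $i(\chi)$ has a one-dimensional space of vectors fixed by a special maximal compact subgroup. So it has a factor of multiplicity one, and $\Gamma(\mathcal C)=\operatorname{Pic}(Z)$.

Here $W$ acts on the lattice $M/M^1$ as a reflection group. The multiplicative invariants of a reflection group form the algebra of an affine normal semigroup [Lor05, Chapter 6]. Thus $\operatorname{Spec}Z$ is an affine toric variety, and its Picard group is trivial. ∎

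### 3.2. A block which is not rigid

**Theorem 3.4.** *Let $A$ be a finite group of smooth characters of $\mathcal O_F^\times$, of order $n$ and exponent $e$. Then $\mathrm{SL}_n(F)$ has a block with an autoequivalence of order $n/e$ which fixes every representation of finite length up to isomorphism. In particular, $\Gamma(\mathcal C)\neq1$ for a block of $\mathrm{SL}_4(\mathbb Q_2)$.*

*Proof.* Extend the elements of $A$ to $F^\times$, trivially on a fixed uniformizer. Index the coordinates of the diagonal torus $M$ by $A$, and put $\sigma((t_\eta))=\prod_\eta\eta(t_\eta)$. Then $T\cong(\mathbb C^\times)^A/\mathbb C^\times$.

A permutation $w$ of $A$ preserves $T$ exactly when $w(\eta)\eta^{-1}$ is independent of $\eta$. So $W=A$, acting by translations, and it fixes $\sigma$. Grade $R=\mathbb C[x_\eta^{\pm1}:\eta\in A]$ by total degree, and put $D_k=(R_k)^A$. Then $Z=D_0$.

We claim that the elements of $D_{e}$ have no common zero on $(\mathbb C^\times)^A$. Given a point $t$, choose $h\in R_e$ with $h(t)=1$ which vanishes at each $wt$ not proportional to $t$. If $wt=\lambda t$, then $\lambda^e=1$, so $h(wt)=1$. Hence the average of $h$ over $A$ does not vanish at $t$.

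The same argument applies to $D_{-e}$. Therefore $D_eD_{-e}=Z$, and $D_e$ is an invertible $Z$-module.

Suppose that the product $D_e^j$ is free, with generator $f$. Then $f$ vanishes nowhere, so it is a scalar multiple of a monomial. By invariance, this monomial is a power of $\prod_\eta x_\eta$. So $n$ divides $je$. Conversely, $D_e^{n/e}$ is a submodule of $D_n=Z\prod_\eta x_\eta$ without common zeros, so it equals $D_n$.

Thus $D_e$ has order $n/e$ in $\operatorname{Pic}(Z)$, and Proposition 2.4 applies. For $F=\mathbb Q_2$, take the four characters of $\mathbb Z_2^\times$ of order at most two. ∎

## 4. Integral blocks of $\mathrm{GL}_n$

Let $G=\mathrm{GL}_n(F)$ and $\mathbb O=\overline{\mathbb Z}_\ell$, with $\ell\ne p$. We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $U$ be the upper unitriangular subgroup, and let $\psi(u)=\psi_0(\sum u_{j,j+1})$ for a non-trivial smooth character $\psi_0\colon F\to\mathbb O^\times$. The Whittaker functor $\mathrm{Wh}(V)=V_{U,\psi}$ is exact on smooth $\mathbb O[G]$-modules, since $U$ is an increasing union of pro-$p$ groups.

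**Lemma 4.1.** *On a block of complex representations of $G$, every natural endomorphism of $\mathrm{Wh}$ is induced by a unique element of $Z$.*

*Proof.* Such an endomorphism is determined by its value on $\Pi$, and this value commutes with $\Lambda$. The Whittaker coinvariants of an induced representation are naturally those of the inducing representation, and those of $\sigma$ are one-dimensional [Rod73, BZ77]. So $\mathrm{Wh}(\Pi)$ is free of rank one over $B$.

By Lemma 2.2, the $K$-dimension of $\mathrm{Wh}(\Pi)\otimes_ZK$ equals the degree of $\Lambda_K$. Its endomorphism ring over $\Lambda_K$ is therefore $K$. Our endomorphism is thus multiplication by an element of $K\cap B=Z$. ∎

The next proof is the Fourier argument of Gelfand and Kazhdan (see [BZ77]), with coefficients in a module.

**Lemma 4.2.** *Let $Y$ be an $\mathbb O$-module. Let $V\ne0$ be a subrepresentation of $C_c^\infty(G,Y)$, with $G$ acting by left translation. Then $\mathrm{Wh}(V)\ne0$.*

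*Proof.* Let $U_k\subseteq U$ consist of the matrices whose off-diagonal entries vanish outside the last $k$ columns. For $f\in V$, put
$$f_k(g)=\int_{U_k}f(ug)\psi(u)\,du,$$
using Haar measures with values in $\mathbb Z[1/p]$ that give compact open subgroups $p$-power volume. We show by induction that for each $k\le n-1$ there is $f\in V$ with $f_k\ne0$. The case $k=0$ is clear.

Suppose $f_k(g)\neq0$ and $m=n-k-1\ge1$. Write $U_{k+1}=U_kN$, where $N\cong F^m$ is supported in column $m+1$. The function $v\mapsto f_k(vg)$ on $N$ is non-zero, locally constant and compactly supported. Fourier inversion holds because $p$ is invertible in $\mathbb O$. So the Fourier transform is non-zero and locally constant, and hence is non-zero at some non-trivial character of $N$.

The upper left block $\mathrm{GL}_m(F)$ normalizes $U_k$ and fixes $\psi|_{U_k}$. It permutes the non-trivial characters of $N$ transitively. So $(hf)_{k+1}(hg)\ne0$ for a suitable $h\in\mathrm{GL}_m(F)$.

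Finally, $U_{n-1}=U$, and each map $f\mapsto f_{n-1}(g)$ factors through $\mathrm{Wh}(V)$. ∎

**Theorem 4.3.** *Let $\mathcal C$ be a direct factor of the category of smooth $\mathbb O[G]$-modules, and let $\Phi$ be an $\mathbb O$-linear autoequivalence of $\mathcal C$. Suppose that $\Phi$ fixes the irreducible $\overline{\mathbb Q}_\ell$-representations in $\mathcal C$, and that $\mathrm{Wh}\circ\Phi\cong\mathrm{Wh}$. Then $\Phi$ is isomorphic to the identity.*

*Proof.* The objects on which $\ell$ is invertible form a product $\mathcal C[1/\ell]$ of Bernstein blocks. The functor $\Phi$ preserves each of these blocks, since it fixes the irreducible objects. Corollary 3.3 gives an isomorphism $\eta\colon\Phi\to\mathrm{id}$ on $\mathcal C[1/\ell]$. By Lemma 4.1, we can multiply $\eta$ by a central unit so that $\mathrm{Wh}(\eta)$ is the restriction of the given isomorphism $\mathrm{Wh}\circ\Phi\to\mathrm{Wh}$.

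Let $Q\in\mathcal C$ be projective. It is a summand of a direct sum of modules $\mathbb O[G/G_0]$, with $G_0$ open and pro-$p$. So $Q$ is torsion free, and $Q[1/\ell]/Q$ embeds in some $C_c^\infty(G,Y)$.

Since $\Phi$ commutes with colimits, $\eta$ identifies the projective module $\Phi Q$ with a submodule $Q'\subseteq Q[1/\ell]$ satisfying $Q'[1/\ell]=Q[1/\ell]$. By our normalization, $\mathrm{Wh}(Q')=\mathrm{Wh}(Q)$ inside $\mathrm{Wh}(Q[1/\ell])$. Hence $\mathrm{Wh}$ kills the image of $Q'$ in $Q[1/\ell]/Q$. By Lemma 4.2, $Q'\subseteq Q$. Exchanging the roles of $Q$ and $Q'$ gives equality.

So $\eta$ restricts to a natural isomorphism $\Phi Q\cong Q$ on projective objects. It extends to $\mathcal C$ by taking projective presentations. ∎

**Remark 4.4.** The Whittaker hypothesis cannot be dropped, even for $n=1$. Suppose that the Sylow $\ell$-subgroup $\mu$ of $\mathcal O_F^\times$ is non-trivial. The principal block is the category of modules over $R[t^{\pm1}]$, where $R=\mathbb O[\mu]$. It suffices to find a non-free invertible module, and we use Schanuel's example.

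Embed $R$ in a product $R'$ of copies of $\mathbb O$ through the characters of $\mu$. Let $b=(\sqrt{|\mu|},0,\dots,0)\in R'$. Then $b\notin R$, while $b^2,b^3\in R$. The fractional ideal $(b^2,1+bt)$ has inverse $(b^2,1-bt)$.

A generator $u$ of this ideal would be a unit of $R'[t^{\pm1}]$ with $(1+bt)u^{-1}\in R[t^{\pm1}]$. The components of an element of $R$ are congruent modulo the maximal ideal of $\mathbb O$, which forces $u=ct^k$ with $c\in R'^\times$. Then $c^{-1}$ and $bc^{-1}$ lie in $R$. As $c^{-1}$ is a unit of the local ring $R$, we get $b\in R$, a contradiction.

## 5. A derived autoequivalence of the Iwahori block

An autoequivalence of an abelian category fixes the simple objects exactly when it acts trivially on the Grothendieck group of objects of finite length. We show that Theorem 3.1, stated in this form, has no derived analogue.

### 5.1. Generalized Steinberg representations

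Let $n\ge3$ and $d=n-1$, and let $q$ be the size of the residue field of $F$. The Iwahori block of $\mathrm{GL}_n(F)$ is $\hat H$-Mod, where
$$\hat H=\hat H(n,q)=\bigoplus_{k\in\mathbb Z}H\rho^k .$$
Here $H$ is the Iwahori–Hecke algebra of $\mathrm{SL}_n(F)$, and $\rho$ is the length zero generator, which normalizes $H$.

The irreducible representations with the same cuspidal support as the trivial one are the generalized Steinberg representations $v_J$, for $J\subseteq\{1,\dots,d\}$. They remain simple and pairwise non-isomorphic over $H$. Only $v_\emptyset$ is generic. We write $v_J\chi$ for the twist by an unramified character $\chi$ of $\mathrm{GL}_n(F)$. The centre of $\hat H$ acts on $v_J\chi$ by a character which determines $\chi$.

We need two known results.

- **(E1)** $\operatorname{Ext}_H^i(v_I,v_J)$ is one-dimensional if $i=|I\triangle J|$, and is zero otherwise [Dat06, Orl05].
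- **(E2)** $H$ is noetherian of finite global dimension. For a simple left or right module $V$, the module $\operatorname{Ext}^i_H(V,H)$ vanishes for $i\ne d$ and is simple for $i=d$ [SS97].

### 5.2. A tilting ideal

Fix a non-empty proper subset $I$, with complement $I^c$. Let $\mathfrak a\subset H$ be the annihilator of $v_I\oplus v_{I^c}$, and put
$$A=H/\mathfrak a=\operatorname{End}_{\mathbb C}(v_I)\times\operatorname{End}_{\mathbb C}(v_{I^c}).$$
Both modules extend to $\hat H$, so $\rho$ normalizes $\mathfrak a$. Hence $\hat{\mathfrak a}=\bigoplus_k\mathfrak a\rho^k$ is an ideal of $\hat H$.

**Proposition 5.1.** *The functor $\Theta=\hat{\mathfrak a}\otimes^{\mathbf L}_{\hat H}-$ is an autoequivalence of $D^b(\hat H\text{-Mod})$.*

*Proof.* By (E2), simple $H$-modules have projective dimension $d$. So $\operatorname{Ext}^d_H(V,Y)=\operatorname{Ext}_H^d(V,H)\otimes_HY$ for simple $V$ and any $Y$. By (E1), the simple right module $\operatorname{Ext}^d_H(v_I,H)$ has non-zero tensor product with $v_{I^c}$. It is therefore the dual of $v_{I^c}$, and is killed by $\mathfrak a$. The same holds with $I$ and $I^c$ exchanged. Thus
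$$\operatorname{Ext}^d_H(A,H)\to\operatorname{Ext}_H^d(A,A)$$
is bijective.

Moreover, $\operatorname{Ext}^i_H(A,A)=0$ for $0<i<d$, and $\operatorname{Ext}^i_H(A,H)=0$ for $i\ne d$. The long exact sequence of $0\to\mathfrak a\to H\to A\to0$ now gives $\operatorname{Ext}_H^i(A,\mathfrak a)=0$ for $i\ge2$. Hence $\operatorname{Ext}_H^i(\mathfrak a,\mathfrak a)=0$ for $i\ge1$.

Since $d\ge2$, restriction $\operatorname{Hom}_H(H,H)\to\operatorname{Hom}_H(\mathfrak a,H)$ is bijective. So right multiplication gives $H\cong\mathbf R\mathrm{Hom}_H(\mathfrak a,\mathfrak a)$.

The left module $\hat{\mathfrak a}=\hat H\otimes_H\mathfrak a$ is perfect, and
$$\mathbf R\mathrm{Hom}_{\hat H}(\hat{\mathfrak a},\hat{\mathfrak a})=\bigoplus_k\mathbf R\mathrm{Hom}_H(\mathfrak a,\mathfrak a\rho^k)=\bigoplus_kH\rho^k=\hat H .$$
Taking linear duals in (E1), we get the same statements for right modules. In particular, $\hat H\cong\mathbf R\mathrm{Hom}_{\hat H^{\rm op}}(\hat{\mathfrak a},\hat{\mathfrak a})$. Resolving the first argument shows that the left module $\hat H$ lies in the thick subcategory generated by $\hat{\mathfrak a}$.

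So $\hat{\mathfrak a}$ is a tilting module whose endomorphisms are the right multiplications by $\hat H$. The derived tensor product with such a bimodule is an equivalence [Ric89]. ∎

**Theorem 5.2.** *The autoequivalence $\Theta^2$ is linear over the centre, satisfies $\mathrm{Wh}\circ\Theta^2\cong\mathrm{Wh}$, and acts trivially on the Grothendieck group of modules of finite length. No non-zero power of it is isomorphic to the identity or to a shift.*

*Proof.* Linearity holds because $\hat{\mathfrak a}$ is an ideal. Put $\hat A=\hat H/\hat{\mathfrak a}$. There is a natural triangle
$$\Theta V\to V\to\hat A\otimes^{\mathbf L}_{\hat H}V\to.\tag{5.1}$$

Since $\rho$ acts on $A$ by an inner automorphism, $\hat A\cong A[t^{\pm1}]$. Its simple modules are the $v_I\chi$ and the $v_{I^c}\chi$. As a left module, it is a sum of copies of the universal unramified twists of $v_I$ and $v_{I^c}$. Neither representation is generic, so $\mathrm{Wh}$ kills all $\hat A$-modules. By (5.1), $\mathrm{Wh}\circ\Theta\cong\mathrm{Wh}$.

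Let $V$ be simple. The cohomology of the third term of (5.1) is finite-dimensional and has the central character of $V$. If $V$ is not of the form $v_J\chi$, this term vanishes and $\Theta V\cong V$.

Let $V=v_J\chi$. As an $H$-module, the cohomology in degree $-i$ is
$$\operatorname{Tor}_i^H(A,v_J)=\bigl(v_I\otimes\operatorname{Ext}^i_H(v_J,v_I)^*\bigr)\oplus\bigl(v_{I^c}\otimes\operatorname{Ext}^i_H(v_J,v_{I^c})^*\bigr).$$
By (E1) and the central character, the cohomology consists of $v_I\chi$ in degree $-|I\triangle J|$ and $v_{I^c}\chi$ in degree $-|I^c\triangle J|$.

On the span of the classes $[v_J\chi]$, for fixed $\chi$, define
$$\varepsilon[v_J\chi]=(-1)^{|J|},\qquad u=(-1)^{|I|}[v_I\chi]+(-1)^{|I^c|}[v_{I^c}\chi].$$
By (5.1), $\Theta$ acts on this span by $y\mapsto y-\varepsilon(y)u$. As $\varepsilon(u)=2$, this is an involution. So $\Theta^2$ acts trivially on the Grothendieck group.

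Finally, taking $J=I$ and $J=I^c$ gives $\Theta v_I\cong v_{I^c}[d-1]$ and $\Theta v_{I^c}\cong v_I[d-1]$. Therefore
$$\Theta^{2k}v_I\cong v_I[2k(n-2)],$$
whereas $\Theta^{2k}$ fixes every irreducible principal series representation. For $k\ne0$, it is thus neither the identity nor a shift. ∎
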